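# A bootstrap for tail dependence that is valid for every distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Asymptotic normality of the rank-based estimators of the stable tail dependence function and of the copula requires differentiability of the target, which fails in factor models. We show that simultaneous inference needs no such condition. The ordinary bootstrap, with ranks recomputed in each resample, estimates the law of supremum, moment and Cramér–von Mises statistics uniformly over all distributions. The bound is non-asymptotic, covers all thresholds at once and allows the dimension to be exponential in a power of the number $k$ of extremes. For suprema its rate is $k^{-1/4}$ up to logarithms, and no method does better. In contrast, the law of the estimator at a single point cannot be estimated uniformly at all. We obtain confidence bands, confidence regions and goodness-of-fit tests without regularity conditions, and a limit theorem for the Kolmogorov–Smirnov statistic of an arbitrary copula.

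## 1. Introduction

Let $X$ be a random vector in $\mathbb R^d$ with distribution function $F$ and continuous marginals $F_1,\dots,F_d$. Its dependence at level $t\in(0,1]$ is described by

$$l_t(x)=t^{-1}\mathbb P\{1-F_j(X_j)\le tx_j\text{ for some }j\}.\tag{1.1}$$

For $t=1$ this is the copula of $F$ in other coordinates. The limit $l$ as $t\to0$, if it exists, is the *stable tail dependence function*. As the marginals are unknown, $l_{k/n}$ is estimated from the ranks of the $k$ largest of $n$ observations in each coordinate.

Ranking moves the argument of $l_{k/n}$ by a random amount of order $k^{-1/2}$. The usual theory linearizes this effect, so it assumes continuous partial derivatives. This applies to limit theorems and resampling schemes for tail dependence [2, 15] as well as for copulas [11, 16]. The assumption fails for heavy-tailed factor models, whose $l$ is piecewise linear.

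Einmahl, Krajina and Segers [8, 9] avoided the assumption by integrating the estimator against a weight function. Bücher, Segers and Volgushev [4], whose work is the closest to ours, went further. Using a metric based on epi- and hypographs, they proved convergence of the whole process, and hence of its supremum, for any fixed $l$. They also treated fixed copulas whose derivatives are continuous on a set of full measure, and validated the bootstrap for those. These are limit theorems for one model in a fixed dimension, without rates.

In high dimensions, uniform linearizations were obtained in [3] for copulas and in [1] for tail dependence. A linearization, however, is only available where the target is differentiable. The concentration inequalities in [13] need no smoothness, but do not give calibrated critical values.

With known marginals, the bootstrap of the empirical distribution function is valid uniformly over all distributions [12]. One would not expect this for ranks, since the bootstrap generally fails for non-differentiable maps [7, 10]. In this paper, we prove that it holds nevertheless. For example, let $T$ be the largest standardized Kolmogorov–Smirnov error over all pairs of variables and all numbers of extremes between $k$ and $n$. Let $T^*$ be its bootstrap version. Then, with $\mathcal W$ the Wasserstein distance and $C$ an absolute constant,

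$$\sup_F\ \mathbb E\,\mathcal W\{\mathcal L(T),\mathcal L(T^*\mid\text{sample})\}\le C\Big(\frac{\log^3(nd)}{k}\Big)^{1/4}\qquad\text{if }k\ge C\log(nd).$$

The exponent $1/4$ is optimal among all methods. Subsampling, the standard remedy for non-differentiability, is not uniformly valid here.

The explanation is as follows. The bootstrap process is not close in law to the original process. It is close to that process composed with a small random change of each coordinate axis. Statistics that hardly react to such changes are therefore bootstrapped correctly, whether or not there is a linearization or a limit law.

The paper is organized as follows. Section 2 collects the properties of (1.1) that we use, and Section 3 defines the procedures. The results are in Section 4. Section 5 treats factor models, and Section 6 a family of singular copulas. Section 7 contains the proofs.

## 2. Tail dependence

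Let $X_1,\dots,X_n$, $n\ge3$, be independent with distribution function $F$, and put $U_{ij}=1-F_j(X_{ij})$. For $I\subset\{1,\dots,d\}$ and $x\in\mathbb R^I$, define

$$l_{I,t}(x)=t^{-1}\mathbb P\{U_{1j}\le tx_j\text{ for some }j\in I\}.$$

Write $|x|$ for the maximum norm and $x^+$ for the componentwise positive part. The function $l_{I,t}$ is nondecreasing, satisfies $l_{I,t}(x)=l_{I,t}(x^+)$, and

$$|l_{I,t}(x)-l_{I,t}(y)|\le\sum_{j\in I}|x_j-y_j|.\tag{2.1}$$

The main theorem needs no regularity beyond (2.1), and no limit as $t\to0$.

If $l_I=\lim_{t\to0}l_{I,t}$ exists, it is convex and positively homogeneous. It is then the support function of a compact convex set $\mathcal K_I\subset[0,1]^I$; see [14]. Its subdifferential is $\partial l_I(x)=\{p\in\mathcal K_I:p^\top x=l_I(x)\}$. Since $l_I(x)=l_I(x^+)$,

$$\partial l_I(x)\subset\partial l_I(sx^+)\qquad\text{for all }s>0.\tag{2.2}$$

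Discontinuous marginals can be accommodated by breaking ties once, at random and independently in each coordinate. The results then refer to the multilinear copula of $F$.

## 3. Estimation and testing

For $k\in\{1,\dots,n\}$ and $x\in D=[0,n/k]^I$, let

$$\hat l_{I,k}(x)=\frac1k\sum_{i=1}^n\mathbf 1\{X_{ij}\ge X_{n-\lceil kx_j\rceil+1:n,\,j}\text{ for some }j\in I\},$$

where $X_{1:n,j}\le\dots\le X_{n:n,j}$ are the order statistics of coordinate $j$, and $X_{n+1:n,j}=\infty$. This differs from the estimator in [8, 9] by at most $|I|/k$. Let $\hat l^*_{I,k}$ be given by the same formula, applied to $n$ vectors drawn with replacement from the sample. Put

$$B_{I,k}=\sqrt k(\hat l_{I,k}-l_{I,k/n}),\qquad B^*_{I,k}=\sqrt k(\hat l^*_{I,k}-\hat l_{I,k}).$$

For $\delta\le1/2$, a *$\delta$-deformation* of $D$ is a map $\psi(x)=(\psi_j(x_j))_{j\in I}$ in which each $\psi_j$ is an increasing, piecewise linear bijection of $[0,n/k]$ with

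$$|\psi_j'(s)-1|\le\delta,\qquad|\psi_j(s)-s|\le\delta^2.$$

Write $\|f\|_{[r]}$ for the supremum of $|f|$ on $D\cap[0,r]^I$. A real functional $\Phi$ of bounded measurable functions on $D$ is *admissible*, with constant $A\ge1$, if

(A1) $|\Phi(f)-\Phi(f')|\le\|f-f'\|_{[2]}$ for all $f,f'$;

(A2) $|\Phi(f\circ\psi)-\Phi(f)|\le A\delta(1+\|f\|_{[3]})$ for all $f$ and all $\delta$-deformations $\psi$.

These are conditions on the statistic and not on $F$. They hold in the following three cases.

(a) *Suprema.* Let $\Phi(f)=\sup_{x\in D}\{w(x)|f(x)|-\pi(x)\}$. Here $0\le w\le1$, $w$ vanishes outside $[0,2]^I$, $\pi\ge0$, and $w$ and $\pi$ are Hölder with exponent $1/2$ and constant $A$. The choice $\pi=0$, $w(x)=\min\{1,(2-|x|)^+\}$ has $A=1$ and will be called the *Kolmogorov–Smirnov functional*. It dominates $\|f\|_{[1]}$, and equals it if $k=n$.

(b) *Moments.* Let $\Phi(f)=\int gf$, where $\int|g|\le1$ and $g$ is a Lipschitz function times the indicator of a convex subset of $[0,1]^I$. This covers the weights in both examples of [8].

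(c) *The Cramér–von Mises functional* $\Phi(f)=(\int_{[0,1]^I}f^2)^{1/2}$.

In each case, (A2) follows by substituting $y=\psi(x)$. In (b) and (c), the Jacobian is $1+O(\delta)$ and the domain changes by a set of volume $O(\delta^2)$, so $A$ depends only on $|I|$ and $g$.

Now take any $N$ triples $(I_a,k_a,\Phi_a)$ with $|I_a|\le m$, $k\le k_a\le n$ and $\Phi_a$ admissible with constant $A$. Define

$$T=\max_{a\le N}\Phi_a(B_{I_a,k_a}),\qquad T^*=\max_{a\le N}\Phi_a(B^*_{I_a,k_a}).\tag{3.1}$$

Without assumptions on $F$, the law of $T$ may have atoms. We therefore randomize by a small amount $\varepsilon>0$. Let $V$ and $V^*$ be uniform on $[0,1]$ and independent of everything else. For $\alpha\in(0,1)$, let $\hat c$ be the $(1-\alpha)$-quantile of $T^*+\varepsilon V^*$ given the sample.

For a model $\{l(\cdot;\theta):\theta\in\Theta\}$, let $T(\theta)$ be $T$ with $l_{I_a}(\cdot;\theta)$ in place of $l_{I_a,k_a/n}$. We propose the confidence region

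$$\hat\Theta=\{\theta\in\Theta:T(\theta)+\varepsilon V\le\hat c\},$$

and the goodness-of-fit test that rejects the model when $\hat\Theta$ is empty. The set $\Theta$ is arbitrary. If it indexes all stable tail dependence functions and the $\Phi_a$ are suprema, we obtain simultaneous confidence bands.

## 4. Results

Let $\mathcal W(\mu,\mu')$ be the supremum of $|\int\phi\,\mathrm d(\mu-\mu')|$ over all 1-Lipschitz functions $\phi$. The symbols $\mathcal L^*$ and $\mathbb P^*$ denote law and probability given the sample. Throughout, $m\le n$,

$$\lambda=\log(nN),\qquad\eta=(\lambda^3/k)^{1/4},$$

and $C,c$ are positive absolute constants whose values may change.

**Theorem 4.1 (Bootstrap).** *Let $k\ge C\lambda$. For every $d$ and every $F$, the following hold.*

(i) *If each $\Phi_a$ is a supremum or a moment, then*
$$\mathbb E\,\mathcal W\{\mathcal L(T),\mathcal L^*(T^*)\}\le CAm^2\eta.$$

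(ii) *For arbitrary admissible functionals, with $C_m$ depending only on $m$,*
$$\mathbb E\,\mathcal W\{\mathcal L(T),\mathcal L^*(T^*)\}\le C_mA\sqrt\lambda\,(\lambda/k)^{1/(16m+4)}.$$

Consider the Kolmogorov–Smirnov functional. For all margins of a fixed order and all thresholds from $k$ to $n$, the bound tends to zero if $\log^3(nd)=o(k)$. For the full $d$-variate function, it does so if $d^8\log^3n=o(k)$.

When the limits $l_{I_a}$ exist, define the standardized bias

$$\beta=\max_a\sqrt{k_a}\,\|l_{I_a,k_a/n}-l_{I_a}\|_{[2]}.$$

In the setting of [8], conditions (C2) and (C3) of that paper imply $\beta\to0$.

**Corollary 4.2 (Coverage and test).** *Let $r$ be the applicable bound in Theorem 4.1. Then*

$$|\mathbb P(T+\varepsilon V\le\hat c)-(1-\alpha)|\le2\sqrt{r/\varepsilon}.$$

*If $F$ has stable tail dependence function $l(\cdot;\theta_0)$ with $\theta_0\in\Theta$, then*

$$|\mathbb P(\theta_0\in\hat\Theta)-(1-\alpha)|\le2\sqrt{(r+\beta)/\varepsilon},$$

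*and the test rejects with probability at most $\alpha+2\sqrt{(r+\beta)/\varepsilon}$.*

The parameter need not be identifiable or interior, and no differentiability in $x$ or $\theta$ is required. Since $\hat c$ exceeds the quantile of $T^*$ by at most $\varepsilon$, adding $\varepsilon$ to that quantile gives a non-randomized procedure with at least the same coverage. If all thresholds are included in (3.1), the bands for $l_{I,k'/n}$ remain valid after any data-driven choice of $k'\ge k$.

The next result shows that the rate cannot be improved and that (A2) cannot be dropped.

**Theorem 4.3 (Optimality).** *Let $d=2$, $I=\{1,2\}$, $N=1$ and $C\le k\le n$. Let $\hat\mu$ be any estimator of $\mathcal L(T)$ based on the sample.*

(i) *For the Kolmogorov–Smirnov functional, $\sup_F\mathbb E\,\mathcal W\{\mathcal L(T),\hat\mu\}\ge ck^{-1/4}$.*

(ii) *For $T=B_{I,k}(\frac12,\frac12)$, we have $\sup_F\mathbb E\,\mathcal W\{\mathcal L(T),\hat\mu\}\ge c$.*

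In the two main applications, neither randomization nor a tapered weight is needed. To state this, introduce the process with known marginals,

$$v_{I,k}(x)=\frac1{\sqrt k}\sum_{i=1}^n\mathbf 1\{U_{ij}\le kx_j/n\text{ for some }j\in I\}-\sqrt k\,l_{I,k/n}(x).\tag{4.1}$$

For any function $u$, write $u_j(s)=u(se_j)$, with $e_j$ the $j$th unit vector, and $\vec u(x)=(u_j(x_j))_{j\in I}$.

For a family $\mathcal I$ of $N$ sets of size at most $m$, all with threshold $k$, put

$$T_\circ=\sqrt k\max_{I\in\mathcal I}\|\hat l_{I,k}-l_I\|_{[1]},\qquad T_\circ^*=\max_{I\in\mathcal I}\|B^*_{I,k}\|_{[1]},$$

$$S_I(u)=\sup\{|u(x)-p^\top\vec u(x)|:x\in[0,1]^I,\ p\in\partial l_I(x)\}.$$

**Theorem 4.4 (Stable tail dependence functions).** *Suppose that the limits $l_I$ exist and that $C\lambda\le k\le n/2$.*

(i) *With probability at least $1-n^{-3}$,*
$$\Big|T_\circ-\max_{I\in\mathcal I}S_I(v_{I,k})\Big|\le C(m\eta+\beta).$$

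(ii) *Let $n\to\infty$, with $F,d,m,k,\mathcal I$ depending on $n$ in any way such that $m^{12}\lambda^8/k\to0$ and $m\lambda\beta\to0$. Then, for every $s_0>0$,*
$$\sup_{s\ge s_0}|\mathbb P(T_\circ\le s)-\mathbb P^*(T_\circ^*\le s)|\xrightarrow{\mathbb P}0.$$
*If $\limsup\mathbb P(T_\circ\le s_0)<1-\alpha$ for some $s_0>0$, the bands based on the $(1-\alpha)$-quantile of $T^*_\circ$ have simultaneous coverage tending to $1-\alpha$.*

Part (i) linearizes the supremum at the rate familiar from smooth models, although the process itself may have no linearization.

Finally, let $k=n$, $I=\{1,\dots,d\}$ and $L=l_{I,1}$. Then $1-L(1-\cdot)$ is the copula, and $B_{I,n}$ is the empirical copula process up to reflection and sign. By Donsker's theorem, $v_{I,n}$ converges weakly to a continuous centred Gaussian process $W$. Let $\mathcal D$ be the set of points of $(0,1)^d$ at which $L$ is differentiable.

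**Theorem 4.5 (Copulas).** *For every fixed $d\ge2$ and every copula,*

$$\|B_{I,n}\|_{[1]}\xrightarrow{d}\sup_{x\in\mathcal D}|W(x)-\nabla L(x)^\top\vec W(x)|.$$

*The conditional law of $\|B^*_{I,n}\|_{[1]}$ converges in probability to the same limit. Unless every pair of variables is comonotone or countermonotone, the limit law is continuous and the ordinary bootstrap band has coverage tending to $1-\alpha$.*

These results concern independent observations. They do not remove the bias, so inference on the limit $l$ still requires $\beta$ to be small. The powers of $m$ and the exponent in Theorem 4.1(ii) are not claimed to be optimal.

## 5. Example 1: Factor models

Let $X_j=\max_ra_{jr}Z_r$, with independent unit Fréchet factors $Z_r$ and nonnegative loadings satisfying $\sum_ra_{jr}=1$. Then $l_I(x)=\sum_r\max_{j\in I}a_{jr}x_j$ for $x\ge0$. As for every extreme value copula,

$$l_{I,t}(x)=t^{-1}\big[1-\exp\{-l_I((-\log(1-tx_j))_{j\in I})\}\big].$$

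Hence $|l_{I,t}-l_I|\le12m^2t$ on $[0,2]^I$ for $t\le1/4$. For fixed $m$, Theorem 4.4(ii) therefore applies if $\lambda^8=o(k)$ and $\lambda k^{3/2}=o(n)$. The number of factors and the loadings may vary freely with $n$.

The bootstrap fails at single points of these models. Take $l(x,y)=\frac34(x+y)+\frac14|x-y|$, which has three factors, and let $k$ be as above. By (7.4) and (7.5) below, the limit laws of $B(1,1)$ and $B^*(1,1)$ are those of

$$G+\tfrac14|Z|\qquad\text{and}\qquad G^*+\tfrac14(|Z+Z^*|-|Z|).$$

Here $(G,Z)$ is centred Gaussian with $\operatorname{Var}Z=1$, the pair $(G^*,Z^*)$ is an independent copy, and the second law is conditional on $Z$. The means differ whenever $Z\ne0$. So the bootstrap is inconsistent for the tail dependence coefficient $2-l(1,1)$.

Valid intervals are still available. Use the Kolmogorov–Smirnov weight with the penalty $\pi(x)=A|x-(1,1)|^{1/2}$. Then $\Phi(f)\ge|f(1,1)|$. If $(r+\beta)/\varepsilon\to0$, the intervals $2-\hat l_{I,k}(1,1)\pm\hat c/\sqrt k$ cover all pairwise coefficients with asymptotic probability at least $1-\alpha$, in this or any other model.

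## 6. Example 2: Shuffles

Let $d=2$, and let $Y_1$ be uniform on $[0,n/k]$. Fix disjoint subintervals $J=(s,s']$. If $Y_1$ falls in one of them, let $Y_2$ be its reflection in the midpoint of that interval; otherwise let $Y_2=Y_1$. Put $U_j=kY_j/n$. A direct calculation gives, on $D$,

$$l_{k/n}(x)=\max(x_1,x_2)+\sum_J\Lambda_J(x),\qquad\Lambda_J(x)=\min(x_1-s,\,x_2-s,\,s'-x_1,\,s'-x_2)^+.\tag{6.1}$$

Thus $\Lambda_J$ is a pyramid over $J^2$ of height $|J|/2$.

The ranks have the same structure. Let $\nu(s)$ be the number of observations with $Y_1\le s$, and put $\hat J=(\nu(s)/k,\nu(s')/k]$. Then

$$\Big|\hat l(x)-\max(x_1,x_2)-\sum_J\Lambda_{\hat J}(x)\Big|\le2/k,\tag{6.2}$$

since the left-hand side vanishes when $kx$ has integer coordinates.

Take $k=n$, and partition $[0,1]$ into $2\lceil\sqrt n/2\rceil$ equal intervals. At $x_1=x_2=\nu(1/2)/n$, all the $\Lambda_{\hat J}$ vanish. Hence $\|B\|_{[1]}$ is bounded below by a variable that converges in law to the distance from a $N(0,1/4)$ variable to $\mathbb Z$. This limit is almost surely positive.

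Now draw a subsample of size $n'$ without replacement, where $n'\to\infty$ and $n'/n\to0$. By asymptotic equicontinuity of the uniform empirical process, its largest interval frequency is $o_{\mathbb P}(n'^{-1/2})$. By (6.2), the estimators from the subsample and from the sample are both uniformly within $o_{\mathbb P}(n'^{-1/2})$ of $\max(x_1,x_2)$. The subsampling critical value therefore tends to zero. So does the coverage of the subsampling band, even after adding any $\varepsilon_n\to0$. The bootstrap band of Corollary 4.2 is asymptotically exact.

## 7. Proofs

Put $h=(\lambda/k)^{1/2}$, so that $\eta=\sqrt{\lambda h}$. As $k\ge C\lambda$, we may take $h$ smaller than any given absolute constant. When a single index $a$ is considered, we write $I=I_a$, $\kappa=k_a$ and $L=l_{I,\kappa/n}$, and drop the subscripts from $B,B^*,v$. Define $v^*$ by requiring that $v+v^*$ is (4.1) computed from the resample. For a function $u$, let

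$$\Psi u(x)=u(x)+\sqrt\kappa\,\{L(x-\vec u(x)/\sqrt\kappa)-L(x)\}.\tag{7.1}$$

By (2.1), $\Psi u(x)$ is 1-Lipschitz in each of the at most $m+1$ numbers $u(x)$ and $u_j(x_j)$.

**Lemma 7.1.** *There is an event $E$ with $\mathbb P(E)\ge1-n^{-3}$ on which, for all $a$ and for $u=v$ and $u=v^*$,*

$$|u_j(s)-u_j(s')|\le C\sqrt{\lambda(|s-s'|\vee h)},\qquad s,s'\in[0,3],\ j\in I,\tag{7.2}$$

$$|u(x)-u(x')|\le Cm\sqrt{\lambda(|x-x'|\vee h)},\qquad x,x'\in[0,3]^I.\tag{7.3}$$

*In particular, $|u_j|\le C\sqrt\lambda$ and $|u|\le Cm\sqrt\lambda$ on these sets.*

**Proof.** First let all coordinates be multiples of $1/n$, and put $r=|x-x'|\vee h$. The difference $v(x)-v(x')$ is a sum of independent centred terms bounded by $2/\sqrt\kappa$, with total variance at most $mr$. There are at most $e^{Cm\lambda}$ choices of $(a,x,x')$. Bernstein's inequality bounds all these differences by

$$C(m\sqrt{\lambda r}+m\lambda/\sqrt\kappa)\le Cm\sqrt{\lambda r},$$

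except with probability $n^{-3}/4$. For (7.2), the variance is at most $r=|s-s'|\vee h$ and there are at most $e^{C\lambda}$ choices.

Suppose that (7.2) holds for $v$ on the grid. A grid interval of length at most $r$, with $r\ge h$, then contains at most $\kappa r+C\sqrt{\kappa\lambda r}\le C\kappa r$ of the points $nU_{ij}/\kappa$, $i\le n$. The conditional variances for $v^*$ thus satisfy the same bounds up to a constant, and the argument applies to $v^*$.

Finally, $L+v/\sqrt\kappa$ and $L+(v+v^*)/\sqrt\kappa$ are nondecreasing. Enclosing an arbitrary point between adjacent grid points and using (2.1) adds an error of $Cm\sqrt\kappa/n\le Cm\eta$ in (7.3), and of $C\eta$ in (7.2). $\square$

The next lemma is the key step. The same non-random map $\Psi$ describes both the sample and the resample.

**Lemma 7.2.** *On $E$, for every $a$ there is a $C\sqrt h$-deformation $\psi$ such that*

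$$\|B-\Psi v\|_{[2]}\le Cm\eta,\qquad\|B^*-(\Psi v^*)\circ\psi\|_{[2]}\le Cm\eta.\tag{7.4}$$

**Proof.** We begin with a quantitative form of Vervaat's lemma [18]. Let $u$ be $v$ or $v+v^*$, and put $H=L+u/\sqrt\kappa$. Then $H_j(s)=s+u_j(s)/\sqrt\kappa$ on $[0,n/\kappa]$. Fix $x\in D\cap[0,2]^I$, and let $y_j=\inf\{s\ge0:H_j(s)\ge x_j\}$. The value at $x$ of $\hat l$, respectively $\hat l^*$, is $H(y)$.

We have $y_j\le3$, because either $n/\kappa\le3$ or $H_j(3)\ge3-Ch>2$. The inequalities $H_j(y_j-)\le x_j\le H_j(y_j)$ hold also in the presence of ties. They give

$$u_j(y_j-)\le\sqrt\kappa(x_j-y_j)\le u_j(y_j).$$

Hence $|y-x|\le Ch$, and then (7.2) yields $|\sqrt\kappa(x_j-y_j)-u_j(x_j)|\le C\eta$. By (7.3) and (2.1),

$$\sqrt\kappa\{H(y)-L(x)\}=u(y)+\sqrt\kappa\{L(y)-L(x)\}=\Psi u(x)+O(m\eta).$$

For $u=v$ this is the first claim. Subtracting the two cases gives

$$B^*(x)=v^*(x)+\sqrt\kappa\{L(z-\vec v^{\,*}(x)/\sqrt\kappa)-L(z)\}+O(m\eta),\qquad z=x-\vec v(x)/\sqrt\kappa.\tag{7.5}$$

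It remains to replace $x\mapsto z$ by a deformation. Let $s_1=3\wedge(n/\kappa)$ and $\chi(s)=\min\{1,(3-s)^+\}$. The function $\chi v_j$ vanishes at $0$ and at $s_1$. Divide $[0,s_1]$ into equal intervals of length between $h$ and $2h$. On each of them, $\chi v_j$ oscillates by at most $C\eta$. Let $\bar v_j$ be its linear interpolant, extended by zero, and put $\psi_j(s)=s-\bar v_j(s)/\sqrt\kappa$. Then

$$|\psi_j(s)-s|\le Ch,\qquad|\psi_j'(s)-1|\le\frac{C\eta}{h\sqrt k}=C\sqrt h,$$

so $\psi$ is a $C\sqrt h$-deformation.

Since $\sqrt\kappa|\psi(x)-z|\le C\eta$, replacing $z$ by $\psi(x)$ in (7.5) costs $Cm\eta$, by (2.1). Replacing $v^*(x)$ and $\vec v^{\,*}(x)$ by their values at $\psi(x)$ costs the same, by Lemma 7.1. The result is $\Psi v^*(\psi(x))$. $\square$

The map $\Psi$ need be neither linear nor convex, so we need a comparison inequality for the following class. A function $G:\mathbb R^\ell\to\mathbb R$ has *type $(M,q)$* if $G=\max_{e\le M}G_e$, where each $G_e$ is a convex combination of functions that depend on at most $q$ coordinates and are 1-Lipschitz in each. The proof adapts the smooth-maximum and Lindeberg arguments of [5, 6].

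**Lemma 7.3.** *Let $\xi_1,\dots,\xi_n$ and $\zeta_1,\dots,\zeta_n$ be two i.i.d. samples of centred vectors in $\mathbb R^\ell$ with coordinates bounded by $b$. For $\mathbf j\in\{1,\dots,\ell\}^r$, write $z^{\mathbf j}=z_{j_1}\cdots z_{j_r}$. Put*

$$\Delta_r=n\max_{\mathbf j}|\mathbb E\xi_1^{\mathbf j}-\mathbb E\zeta_1^{\mathbf j}|\quad(r=2,3),\qquad\Delta_4=n\max_j(\mathbb E\xi_{1j}^4+\mathbb E\zeta_{1j}^4).$$

*If $G$ has type $(M,q)$ and $\tau\ge qb$, then*

$$\mathcal W\Big\{\mathcal L\Big(G\big(\textstyle\sum_i\xi_i\big)\Big),\mathcal L\Big(G\big(\sum_i\zeta_i\big)\Big)\Big\}\le C\tau(q+\log M)+C\displaystyle\sum_{r=2}^4q^r\tau^{1-r}\Delta_r.$$

**Proof.** Fix a smooth density on $[-1,1]$ and rescale it to $[-\tau,\tau]$. Convolve $G_e$ with it in every coordinate to get $\tilde G_e$. Then $|\tilde G_e-G_e|\le q\tau$. For $\mathbf j$ of length $1\le r\le4$,

$$|\partial_{\mathbf j}\tilde G_e|\le C\tau^{1-r}\gamma_e(\mathbf j),\qquad\sum_{\mathbf j}\gamma_e(\mathbf j)\le q^r.$$

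Here $\gamma_e(\mathbf j)$ is the total weight of those terms of $G_e$ whose coordinates include all entries of $\mathbf j$.

Given a 1-Lipschitz $\phi$, smooth it in the same way to get $\tilde\phi$. Put

$$Z=\sum_e\exp(\tilde G_e/\tau),\qquad\omega_e=\exp(\tilde G_e/\tau)/Z,\qquad f=\tilde\phi(\tau\log Z).$$

Then $|f-\phi\circ G|\le\tau(1+q+\log M)$. The $i$th derivative of $s\mapsto\tilde\phi(\tau\log s)$ is bounded by $C\tau s^{-i}$ for $1\le i\le4$. Two applications of Faà di Bruno's formula give $|\partial_{\mathbf j}f|\le C\tau^{1-r}P_{\mathbf j}$, where

$$P_{\mathbf j}=\sum_{\sigma}\prod_{R\in\sigma}\Big(\sum_e\omega_e\sum_{\sigma'}\prod_{R'\in\sigma'}\gamma_e(\mathbf j_{R'})\Big).$$

In this formula, $\sigma$ runs over the partitions of $\{1,\dots,r\}$ and $\sigma'$ over those of $R$. Consequently, $\sum_{\mathbf j}P_{\mathbf j}\le Cq^r$. If $|z'-z|\le b$, each $\tilde G_e$ changes by at most $qb\le\tau$ between $z$ and $z'$. Thus $\omega_e(z')\le\exp(2)\,\omega_e(z)$ and $P_{\mathbf j}(z')\le CP_{\mathbf j}(z)$.

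Take the two samples independent, and let $Y_i=\sum_{i'<i}\xi_{i'}+\sum_{i'>i}\zeta_{i'}$. Expand $f(Y_i+\xi_i)$ and $f(Y_i+\zeta_i)$ to third order around $Y_i$ and take expectations. The terms of order zero and one cancel. Those of order $r=2,3$ differ by at most $Cq^r\tau^{1-r}\Delta_r/n$. By independence and Hölder's inequality, the remainders are bounded by

$$C\tau^{-3}\sum_{\mathbf j}\mathbb EP_{\mathbf j}(Y_i)\,\mathbb E(|\xi_i^{\mathbf j}|+|\zeta_i^{\mathbf j}|)\le Cq^4\tau^{-3}\Delta_4/n.$$

Summing over $i$ completes the proof. $\square$

For a mesh $\rho\in[h,1]$, let $\mathbf v$ be the vector that lists, for every $a$, the values of $v$ on $(\rho\mathbb Z\cap[0,2])^I$ and, as separate coordinates, those of the $v_j$ on $\rho\mathbb Z\cap[0,2]$. Define $\mathbf v^*$ likewise.

**Lemma 7.4.** *For every non-random $G$ of type $(M,q)$,*

$$\mathbb E\,\mathcal W\{\mathcal L(G(\mathbf v)),\mathcal L^*(G(\mathbf v^*))\}\le Cq\eta\Big(m+\frac{q+\log M}{\lambda}\Big).\tag{7.6}$$

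**Proof.** Let $P$ be the law of $X_1$ and $P_n$ the empirical measure. We can write $\mathbf v=\sum_i\xi_i$ and $\mathbf v^*=\sum_i\zeta_i$, with $\xi_i=f(X_i)-Pf$ and $\zeta_i=f(X_i^*)-P_nf$. The vector $f$ has at most $e^{Cm\lambda}$ coordinates, and these satisfy $0\le f_j\le k^{-1/2}$ and $nPf_j^2\le2m$.

For $\mathbf j$ of length $r\le4$, the product $(f-Pf)^{\mathbf j}$ is bounded by $k^{-r/2}$, and $n$ times its variance is at most $2mk^{1-r}$. By Bernstein's inequality, with probability at least $1-n^{-3}$,

$$n|(P_n-P)(f-Pf)^{\mathbf j}|\le Cm\sqrt\lambda\,k^{(1-r)/2}\qquad\text{for all such }\mathbf j.$$

In particular, $|P_nf-Pf|\le Cm\sqrt\lambda/n$. Centring at $P_nf$ instead of $Pf$ therefore changes each product by at most $Cm\sqrt\lambda\,k^{(1-r)/2}/n$. On this event, conditionally on the sample,

$$\Delta_2\le Cm\sqrt{\lambda/k},\qquad\Delta_3\le Cm\sqrt\lambda/k,\qquad\Delta_4\le Cm/k.$$

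Apply Lemma 7.3 with $b=k^{-1/2}$ and $\tau=q(\lambda k)^{-1/4}=q\eta/\lambda$. Each of the three terms $q^r\tau^{1-r}\Delta_r$ is at most $Cqm\eta$. Off the event, the distance is at most $2qn$, because $|\mathbf v|,|\mathbf v^*|\le n$. This contributes at most $2qn^{-2}$ to the expectation. $\square$

**Proof of Theorem 4.1.** On $E$ we have $\|\Psi v^*\|_{[3]}\le Cm\sqrt\lambda$. By Lemma 7.2, (A1) and (A2), and since $\sqrt h\sqrt\lambda=\eta$,

$$|\Phi_a(B)-\Phi_a(\Psi v)|\le Cm\eta,\qquad|\Phi_a(B^*)-\Phi_a(\Psi v^*)|\le CAm\eta.$$

For $x\in D\cap[0,2]^I$, define $\Psi_\rho u(x)$ by replacing $u(x)$ and $\vec u(x)$ in (7.1) by their values at the grid point obtained by rounding $x$ down. The other occurrences of $x$ are left unchanged. On $E$,

$$\|\Psi u-\Psi_\rho u\|_{[2]}\le Cm\sqrt{\lambda\rho}\qquad\text{for }u=v,v^*.$$

There is one non-random function $G$ such that

$$\max_a\Phi_a(\Psi_\rho v)=G(\mathbf v),\qquad\max_a\Phi_a(\Psi_\rho v^*)=G(\mathbf v^*).$$

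Off $E$, both $|T-G(\mathbf v)|$ and $|T^*-G(\mathbf v^*)|$ are at most $(m+2)n$, by (A1). Therefore

$$\mathbb E|T-G(\mathbf v)|+\mathbb E|T^*-G(\mathbf v^*)|\le CAm\eta+Cm\sqrt{\lambda\rho}.\tag{7.7}$$

It remains to add (7.6) and (7.7).

(i) Take $\rho=h$. On each grid cell, $\Psi_\rho u$ depends on at most $m+1$ grid values. A supremum is the maximum of the suprema over the cells and, possibly, a constant coming from outside $[0,2]^I$. A moment is a combination over the cells with weights $\int_{\rm cell}|g|$, which sum to at most one. Thus $G$ has type $(M,m+1)$ with $\log M\le Cm\lambda$, and (7.6) is at most $Cm^2\eta$.

(ii) By (A1), $G$ has type $(N,q)$ with $q\le(m+1)(3/\rho)^m$. The total bound is at most $C_mA(\sqrt{\lambda\rho}+\rho^{-2m}\eta)$. Take $\rho=(\lambda/k)^{1/(8m+2)}$. $\square$

**Proof of Corollary 4.2.** Let $H$ be the distribution function of $T+\varepsilon V$, and $H^*$ the conditional one of $T^*+\varepsilon V^*$. Both are continuous. Their values at any point are expectations of the same $\varepsilon^{-1}$-Lipschitz function of $T$ and $T^*$. Hence $\mathbb E\sup|H-H^*|\le\gamma^2$, where $\gamma=\sqrt{r/\varepsilon}$.

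With probability at least $1-\gamma$, we thus have $|H(\hat c)-(1-\alpha)|\le\gamma$. As $H(T+\varepsilon V)$ is uniform, the first claim follows. The second follows in the same way from $|T(\theta_0)-T|\le\beta$. The test can reject only if $\theta_0\notin\hat\Theta$. $\square$

**Proof of Theorem 4.3.** We use shuffles with a single interval $J$, which splits $[0,n/k]$ into three parts. Let $\varphi$ be the increasing, piecewise linear map taking these parts onto $[0,1]$, $(1,2]$ and $(2,3]$. Let the observations be distributed as $(-\varphi(Y_1),-\varphi(Y_2))$. For every $J$, this law is a mixture of the same three mutually singular laws. The weights are $k/n$ times the lengths of the parts.

Suppose that two such laws $P_0,P_1$ satisfy $n\chi^2(P_1,P_0)\le C$. The Kullback–Leibler divergence of their $n$-fold products is then at most $C$, so $\int\min(\mathrm dP_0^n,\mathrm dP_1^n)\ge e^{-C}/2$. By the triangle inequality, the larger of the two risks of $\hat\mu$ is at least $\frac14e^{-C}\mathcal W\{\mathcal L_0(T),\mathcal L_1(T)\}$.

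(i) Take $J=(\frac12,\frac12+\ell_i]$, with $\ell_0=k^{-1/2}$ and $\ell_1=k^{-1/2}+300k^{-3/4}$. For large $k$,

$$n\chi^2\le k(\ell_1-\ell_0)^2(\ell_0^{-1}+4)\le C.$$

Let $N_J$ be the number of observations with $Y_1\in J$. Under $P_0$, it has mean $\sqrt k$ and variance at most $\sqrt k$. By (6.1) and (6.2), $T\le\frac12\max(1,N_J/\sqrt k)+2/\sqrt k$. So $\mathbb E_0(T-\frac12)^+\le k^{-1/4}$ for large $k$.

The count $\nu(1/2)$ is binomial with mean $k/2$ and variance at least $k/4$. By the Berry–Esseen theorem, it exceeds $k/2+\sqrt k$ with probability at least $1/50$ for large $k$. In that case $\Lambda_{\hat J}$ vanishes at the centre of $J^2$, so under $P_1$ we have $T\ge\frac12+150k^{-1/4}-2/\sqrt k$. Hence $\mathbb E_1(T-\frac12)^+\ge2k^{-1/4}$, and the two laws of $T$ are at distance at least $k^{-1/4}$.

(ii) Let $J$ have length $k^{-1/2}$, with midpoint $1/2$ under $P_0$ and left endpoint $1/2$ under $P_1$. Again $n\chi^2\le C$. Under $P_1$, we have $T\ge-2/\sqrt k$. Under $P_0$, the interval $\hat J$ lies to the right of $1/2$ with probability at least $1/50$, and then $T\le-\frac12+2/\sqrt k$. The test function $(-s-\frac18)^+$ shows that the distance is at least $1/200$ for large $k$. $\square$

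**Proof of Theorem 4.4.** (i) We work on $E$ and prove the same bound for $T^*_\circ$ and $v^*$. Fix $I$, write $l=l_I$, and let $\Psi_\circ$ be (7.1) with $l$ in place of $L$. By Lemma 7.2, the contributions of $I$ to $T_\circ$ and $T_\circ^*$ are within $C(m\eta+\beta)$ of $\sup_R|\Psi_\circ u|$. Here $(u,R)$ is $(v,[0,1]^I)$ and $(v^*,\psi([0,1]^I))$, respectively. For a suitable $\epsilon=Ch\le1/4$,

$$[0,1-\epsilon]^I\subset R\subset[0,1+\epsilon]^I,\qquad|u_j|\le\epsilon\sqrt k\ \text{ on }[0,3].$$

We show that $|\sup_R|\Psi_\circ u|-S_I(u)|\le Cm\eta$.

Let $x\in R$. By the mean value theorem for convex functions, $\Psi_\circ u(x)=u(x)-p^\top\vec u(x)$ for some $p\in\partial l(y)$ with $|y-x|\le\epsilon$. By (2.2), $p$ is also a subgradient at $y^+/(1+2\epsilon)$. This point lies in $[0,1]^I$, within $3\epsilon$ of $x$. Lemma 7.1 gives $|\Psi_\circ u(x)|\le S_I(u)+Cm\eta$.

Conversely, let $x\in[0,1]^I$ and $p\in\partial l(x)$. Put $z=\vec u(x)/\sqrt k$, $x'=(1-2\epsilon)x$ and $x''=(x'+z)^+$. Both $x'$ and $x''$ lie in $R$, within $3\epsilon$ of $x$. As $p\in\partial l(x')$ and $l(x'')=l(x'+z)$,

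$$l(x')-l(x'')\le-p^\top z\le l(x'-z)-l(x').$$

The points $x'$ and $x''-z$ differ only in coordinates with $x_j'+z_j<0$, and there by at most $|z_j|$. For such $j$ we have $x_j\le2\epsilon$, so $\sqrt k|z_j|\le C\eta$ by (7.2). Using (2.1) and Lemma 7.1, we obtain

$$\Psi_\circ u(x'')-Cm\eta\le u(x)-p^\top\vec u(x)\le\Psi_\circ u(x')+Cm\eta.$$

This proves (i).

(ii) In the definition of $S_I$, round both $x$ and $p$ down to the grid of mesh $h$. On $E$, this costs $Cm\eta$. Hence $T_\circ$ is within $C(m\eta+\beta)$ of $Z=\max_{e\le M}Z_e$, where $\log M\le Cm\lambda$. Each $Z_e$ is a linear combination of at most $m+1$ coordinates of $\mathbf v$, with coefficients in $[-1,1]$. The same function of $\mathbf v^*$ approximates $T_\circ^*$. Off $E$, all these variables are bounded by $Cmn$. So Lemma 7.4 gives

$$\mathbb E\,\mathcal W\{\mathcal L(T_\circ),\mathcal L^*(T_\circ^*)\}\le r:=C(m^2\eta+\beta).$$

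By assumption, $m\lambda r\to0$. Choose $\epsilon_n$ with $r/\epsilon_n\to0$ and $m\lambda\epsilon_n\to0$. For every $s$,

$$|\mathbb P(T_\circ\le s)-\mathbb P^*(T_\circ^*\le s)|\le\mathbb P(|T_\circ-s|\le\epsilon_n)+\epsilon_n^{-1}\mathcal W\{\mathcal L(T_\circ),\mathcal L^*(T_\circ^*)\}.$$

It therefore suffices to prove that

$$\sup_{s\ge s_0}\mathbb P(|Z-s|\le2\epsilon_n)\to0.\tag{7.8}$$

We use Proposition 2.1 and Lemma A.1 (Nazarov's inequality) of [5]. Consider a sum of $n$ i.i.d. centred vectors of dimension at most $M$, with coordinates bounded by $b$. Suppose that every coordinate of the sum has standard deviation at least $\sigma$. The first result, applied after standardizing, says that the probability of any rectangle differs from that under the Gaussian law with the same covariance by at most $C\{b^2\sigma^{-2}\log^7(Mn)\}^{1/6}$. The second says that the maximum of this Gaussian vector falls in an interval of length $\epsilon$ with probability at most $C\epsilon\sigma^{-1}\sqrt{1+\log M}$.

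Here $b=(m+1)/\sqrt k$, and we take $\sigma=cs_0/\sqrt{m\lambda}$ with $c$ small. Since $bm\lambda\to0$, Bernstein's inequality shows that, with probability tending to one, all $Z_e$ with standard deviation below $\sigma$ stay below $s_0/2$. Applying the two results to the remaining $Z_e$ bounds the left-hand side of (7.8) by

$$o(1)+C\{m^{10}\lambda^8/(s_0^2k)\}^{1/6}+Cm\lambda\epsilon_n/s_0\to0.$$

For the coverage, let $s_\pm$ be the $(1-\alpha\pm\gamma)$-quantiles of $T_\circ$, with $\gamma>0$ small. They eventually exceed $s_0$, and (7.8) gives $\mathbb P(T_\circ\le s_\pm)\to1-\alpha\pm\gamma$. The bootstrap quantile therefore lies in $[s_-,s_+]$ with probability tending to one. Let $\gamma\to0$. $\square$

**Proof of Theorem 4.5.** Write $\Psi_n$ for (7.1) with $\kappa=n$, and put $S(u)=\sup_{\mathcal D}|u-\nabla L^\top\vec u|$. We claim that

$$\|\Psi_nu\|_{[1]}\to S(u)\tag{7.9}$$

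for every continuous $u$ on $[0,1]^d$ with $u_j(0)=u_j(1)=0$ for all $j$. Pointwise convergence on $\mathcal D$ gives the lower bound.

Both sides of (7.9) are $(d+1)$-Lipschitz in $u$. For the upper bound, we may therefore assume that the $u_j$ vanish near $0$ and $1$: compose $u$, in each coordinate, with a continuous map close to the identity that equals $0$ near $0$ and $1$ near $1$. For large $n$, the segment from $x$ to $x-\vec u(x)/\sqrt n$ then lies in $(0,1)^d$ for every $x\in(0,1)^d$.

By the theorems of Rademacher and Fubini, almost every small translate of this segment lies in $\mathcal D$ up to a set of length zero. Integrate $\nabla L$ along such a translate, and let the translation tend to zero. With $\omega$ the modulus of continuity of $u$, this gives

$$|\Psi_nu(x)|\le S(u)+(d+1)\,\omega(2\|u\|_{[1]}/\sqrt n).$$

The bound extends to the closed cube by continuity, which proves (7.9).

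The limit theorem follows from (7.9), the Lipschitz property, the extended continuous mapping theorem and Lemma 7.2. The bootstrap statement follows from Theorem 4.1(i).

The limit $S(W)$ is a continuous seminorm of a centred Gaussian element of a separable Banach space, so its support contains $0$. By [17], the supremum of a Gaussian process can have an atom only at the left end of its support. If $S(W)$ is not almost surely zero, it dominates the absolute value of a non-degenerate normal variable. It then has no atom at $0$ either. Continuity of the limit law gives the coverage claim.

It remains to show that $S(W)$ is not almost surely zero when some pair is neither comonotone nor countermonotone. The statistic dominates its bivariate versions, so we may assume $d=2$. On the open square, $L$ lies between $\max(x_1,x_2)$ and $\min(x_1+x_2,1)$, and these bounds never coincide there. As $L$ is identical to neither bound, connectedness gives a non-empty open set on which both inequalities are strict. Choose $x\in\mathcal D$ in that set.

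All four values of the pair $(\mathbf 1\{U_{11}\le x_1\},\mathbf 1\{U_{12}\le x_2\})$ then have positive probability. The maximum of the two indicators is thus not almost surely an affine function of them. Hence $W(x)-\nabla L(x)^\top\vec W(x)$ has positive variance. $\square$
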